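\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{\bf Supersymmetry of Multimode Parabosons,\\
Fractional Orders and Exact Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single parabosonic oscillator of even order is known to possess a hidden
polynomial supersymmetry. We solve the corresponding problem for any number
$n$ of modes. We find all the orders $p$ at which the normal and antinormal
ordered Hamiltonians are supersymmetric; for $n\geq3$ they include fractions.
We construct the supercharges and their superalgebra, and show that the
integrals of motion act irreducibly on every level. For $n\geq2$ a pair of
supercharges can close on a polynomial in the Hamiltonian alone in exactly
one family of cases: antinormal ordering, odd $n$ and $p=n+1$.
\end{abstract}

\subsection*{Introduction}

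Parastatistics originated in Wigner's question of whether the equations of
motion fix the commutation relations \cite{wig}, and was developed into a
theory of identical particles with mixed permutation symmetry
\cite{green,gm,ok}. Supersymmetric quantum mechanics \cite{wit} had a separate
history, as did its nonlinear version, in which the supercharges anticommute
to a polynomial in the Hamiltonian \cite{ais}. Plyushchay \cite{hid,talk}
connected the two subjects by means of the deformed Heisenberg algebra with
reflection (RDHA). He found that for one paraboson of even order $p$ the
Hamiltonian $H=a^+a^-$ commutes with $Q=\frac12(a^+)^{p-1}(1-R)$, where $R$
is the reflection operator, and that
\begin{equation}\label{one}
Q^2=0,\qquad \{Q,Q^\dagger\}=\prod_{t=1-p/2}^{p/2-1}(H+2t).
\end{equation}
This system has $p/2$ singlet states. The Hamiltonian $a^-a^+$ has a similar
supersymmetry, which at $p=2$ is linear and spontaneously broken. Related
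structures were found for a parafermion \cite{kp} and for the Calogero model
\cite{clp}; see refs.~\cite{rev,junker} for a review and for recent work.

States of mixed symmetry, however, appear only when there are several modes,
and to our knowledge the hidden supersymmetry has not been extended to this
case. Such a system is not a product of copies of RDHA: in general even the
operators $a_i^+a_i^-$ of different modes do not commute. Its kinematics is
well understood. The $n$ modes generate $osp(1|2n)$ \cite{gp}, and the Fock
space and its reduction to $sp(2n)$ were described in refs.~\cite{que,lsv}.
Recently Stoilova and Van der Jeugt extended this representation to
$osp(2|2n)$ by adding a parity operator \cite{sv1,sv2}. Their operator is the
key tool for what follows.

In this paper we study the Hamiltonians
\begin{equation}\label{ham}
H_+=\sum_{i=1}^na_i^+a_i^-,\qquad H_-=\sum_{i=1}^na_i^-a_i^+
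\end{equation}
for all $n$ and all orders allowed by unitarity. We obtain a necessary and
sufficient condition for supersymmetry, a finite set of generators of the
polynomial integrals of motion, and explicit superalgebras which reduce to
(\ref{one}) at $n=1$. We then determine all the cases in which the
anticommutator of supercharges can depend on the Hamiltonian alone.

\subsection*{Spectrum of multimode parabosons}

The paraboson operators $a_i^\pm=(a_i^\mp)^\dagger$ obey the trilinear
relations
\begin{equation}\label{tri}
[\{a_i^\xi,a_j^\eta\},a_l^\zeta]
=(\zeta-\xi)\delta_{il}a_j^\eta+(\zeta-\eta)\delta_{jl}a_i^\xi,
\qquad \xi,\eta,\zeta=\pm1.
\end{equation}
The Fock space ${\cal F}$ of order $p$ is the irreducible module generated by
a vacuum with $a_i^-|0\rangle=0$ and
$a_i^-a_j^+|0\rangle=p\delta_{ij}|0\rangle$. We put
\[
N_{ij}=\tfrac12\{a_i^+,a_j^-\}-\tfrac p2\delta_{ij},\qquad
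B_{ij}=\tfrac12\{a_i^+,a_j^+\},\qquad N=\sum_iN_{ii},\qquad R=(-1)^N.
\]
The $N_{ij}$ generate $u(n)$ and commute with $H_\pm$. We use the following
result of ref.~\cite{lsv}. Apart from the trivial module, the scalar product
in ${\cal F}$ is positive precisely for $p=1,\ldots,n-1$ and for real $p>n-1$.
The space is the direct sum of irreducible $u(n)$ modules $V_\lambda$, one
for each Young diagram $\lambda$ with at most $r$ rows, where $r=p$ in the
first case and $r=n$ in the second. We consider only these orders, and all
operators act on finite linear combinations of states of definite $N$.

The extension to $osp(2|2n)$ adds a Hermitian operator $K$, which commutes
with $N_{ij}$ and $B_{ij}$ and splits the creation operators into two
$u(n)$ vectors:
\begin{equation}\label{osp}
\begin{gathered}
a_i^+=\theta_i+\beta_i,\qquad [K,\theta_i]=\theta_i,\qquad
[K,\beta_i]=-\beta_i,\\
\{\theta_i,\beta_j\}=B_{ij},\qquad
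\{\theta_i,\theta_j\}=\{\beta_i,\beta_j\}=\{\theta_i,\beta_j^\dagger\}=0,\\
\{\beta_i,\beta_j^\dagger\}=N_{ij}+\delta_{ij}K,\qquad
\{\theta_i,\theta_j^\dagger\}=N_{ij}+\delta_{ij}(p-K).
\end{gathered}
\end{equation}
The parity operator of refs.~\cite{sv1,sv2} is $p-2K$. It was constructed
there for integer $p$, and since we also need other orders, we give a short
derivation.

Let $W$ be the $osp(2|2n)$ module induced from a vector $|0\rangle$
annihilated by $N_{ij}$, $K$, $\beta_i$, $\beta_i^\dagger$,
$\theta_i^\dagger$ and $B_{ij}^\dagger$. These conditions are compatible with
(\ref{osp}). By the Poincar\'e--Birkhoff--Witt theorem, $W$ is the space of
polynomials in the commuting $B_{ij}$ and the anticommuting $\theta_i$. On
this space $K$ is the degree in $\theta$, and
$\beta_i=\sum_jB_{ij}\,\partial/\partial\theta_j$. Induction on $K$ shows that
the $a_i^+$ generate all of $W$ from $|0\rangle$, and the vacuum conditions
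hold. Hence ${\cal F}$ is the quotient of $W$ by the null vectors of its
invariant Hermitian form, and (\ref{osp}) holds in ${\cal F}$.

The polynomials in $B_{ij}$ contain each $V_\lambda$ with even rows once.
By Pieri's rule \cite{mac}, multiplying by $k$ factors $\theta$ gives each
diagram with exactly $k$ odd rows once. Thus $K$ counts the odd rows of
$\lambda$, in agreement with ref.~\cite{sv2}. It takes the values
$k=0,\ldots,r$, and $R=(-1)^K$. We denote the projector on $K=k$ by $\Pi_k$;
it is a polynomial in $K$.

The Hamiltonians (\ref{ham}) take the form
\begin{equation}\label{spec}
H_+=N+K(p-K),\qquad H_-=N-K(p-K)+np.
\end{equation}
To see this, note that (\ref{tri}) gives
$[a_l^-,B_{ij}]=\delta_{li}a_j^++\delta_{lj}a_i^+$, so that
$[H_+,B_{ij}]=2B_{ij}$. By $u(n)$ symmetry it is then enough to consider
$|k\rangle=\theta_1\cdots\theta_k|0\rangle$. This state is annihilated by
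$\beta_i^\dagger$. Since $\theta_i^\dagger$ annihilates any state with
$N_{ii}=0$, the last relation in (\ref{osp}) gives
$\theta_i^\dagger|k\rangle=(p-k+1)\,\partial|k\rangle/\partial\theta_i$.
Therefore
\[
H_+|k\rangle=(p-k+1)\sum_i\Big(\theta_i+\sum_jB_{ij}
\frac{\partial}{\partial\theta_j}\Big)\frac{\partial}{\partial\theta_i}|k\rangle
=k(p-k+1)|k\rangle,
\]
where the second term drops out by the symmetry of $B_{ij}$. This proves the
first formula in (\ref{spec}), and the second follows from $H_++H_-=2N+np$.
The energies are
\begin{equation}\label{lev}
E=2m+\varepsilon_k^\pm,\qquad
\varepsilon_k^+=k(p+1-k),\qquad \varepsilon_k^-=np-k(p-1-k),
\end{equation}
where $m$ is the degree in $B$. Every pair $m\geq0$, $0\leq k\leq r$ occurs,
and every level is finite-dimensional.

\subsection*{Supercharges and fractional orders}

By a supercharge of $H=H_\pm$ we mean a nonzero operator which commutes with
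$H$ and anticommutes with $R$. We shall show that {\it $H_\pm$ has a
supercharge if and only if}
\begin{equation}\label{crit}
dp\in2\mathbb Z\quad\mbox{\it for some odd $d$ with $1\leq d\leq r$},
\end{equation}
and that it can then be chosen in the algebra ${\cal A}$ of polynomials in
$a_i^\pm$ and $K$.

For $d=k-l$ odd, one has
$\varepsilon_k^\pm-\varepsilon_l^\pm=\pm dp+d\,(1\mp(k+l))$, and the last term
is even. By (\ref{lev}), condition (\ref{crit}) therefore says exactly that
some level contains both even and odd states. This proves its necessity.

For the converse, assign the bidegrees $(1,0)$, $(0,1)$ and $(1,1)$ to
$\theta_i$, $\beta_i$ and $B_{ij}$, the opposite bidegrees to their adjoints,
and $(0,0)$ to $N_{ij}$ and $K$. A monomial $X_{uw}$ of bidegree $(u,w)$
raises $N$ by $u+w$ and lowers $K$ by $d=w-u$. Any $X\in{\cal A}$ is a finite
sum of terms $X_{uw}\Pi_k$. By (\ref{spec}) each of them shifts $H_\pm$ by a
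constant, which vanishes when
\begin{equation}\label{res}
u+w=\pm d\,(p-2k+d).
\end{equation}
Let $X_0$ be the sum of the terms obeying (\ref{res}). Then $X$ is an integral
of motion if and only if $X=X_0$. Now take two nonzero states $\psi,\psi'$ of
the same energy. Since ${\cal F}$ is irreducible, $X\psi=\psi'$ for some
$X\in{\cal A}$, and comparison of energies gives $X_0\psi=\psi'$. So {\it the
integrals in ${\cal A}$ act irreducibly on every level}. If $\psi$ is even and
$\psi'$ is odd, the odd part of $X_0$ is a supercharge, which proves the
sufficiency of (\ref{crit}).

The algebra of these integrals is generated by the even operators
\begin{equation}\label{even}
N_{ij},\qquad K,\qquad \theta_i\theta_j^\dagger,\qquad
\beta_i\beta_j^\dagger,\qquad B_{ij}B_{i'j'}^\dagger
\end{equation}
together with the monomials
\begin{equation}\label{gen}
B^{\,c}\,\theta^{\,u-c}\,\beta^{\,w-c}\,\Pi_k,\qquad c\in\mathbb Z,
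\end{equation}
where $(k,u,w)$ obeys (\ref{res}). Here a power means a product with arbitrary
mode indices, and a negative power means a product of adjoint operators.
Indeed, interchanging two adjacent factors in $X_{uw}$ reproduces it up to a
sign and shorter monomials of the same bidegree. We may thus move $N_{ij}$,
$K$ and all available pairs of the types (\ref{even}) to the left. What
remains has the form (\ref{gen}), and the claim follows by induction on the
length. The list is finite, since a nonzero monomial has $|d|\leq r$ and
$|u-c|\leq n$. The monomials (\ref{gen}) are odd precisely when $d$ is odd.
All commutators and anticommutators of the generators are again polynomials
in them.

For integer $p$, and for any $p$ when $n\leq2$, condition (\ref{crit}) says
that $p$ is even. Starting from three modes there are also supersymmetric
fractional orders, which have no analog in RDHA. For example, at $n=3$,
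$p=10/3$, the odd state $\theta_1\theta_2\theta_3|0\rangle$ and the even states
$B_{ij}B_{i'j'}|0\rangle$ all have $H_+=4$. The simplest supercharges
(\ref{gen}) are then the cubic operators
$\theta_l^\dagger\beta_i\beta_j\Pi_3$.

Irreducibility also allows us to count the singlets, that is, the states
annihilated by all supercharges. Within a level they form a subspace
invariant under all the integrals. Hence a level containing both parities has
no singlets, while a level of one parity consists of them. For $H_+$ and even
$p$, all energies are even, $\varepsilon_1^+=p$, and $\varepsilon_k^+\geq p$
for $1\leq k\leq r$. So the singlets fill the levels $E=0,2,\ldots,p-2$ and
are the polynomials in $B_{ij}$ of degree less than $p/2$. Their diagrams have
fewer than $p/2$ rows, so none of them is null. Their number is
\[
\binom{n(n+1)/2+p/2-1}{p/2-1},
\]
which gives $p/2$ at $n=1$.

\subsection*{Polynomial superalgebra}

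Let $p$ be even, and let $P_j$ be the projector on $|K-p/2|=j$. Since
$H_+-N=p^2/4-(K-p/2)^2$, it is a polynomial in the $a_i^\pm$ alone. With
$T=\sum_i(a_i^+)^2$, the system $H_+$ has the $n$ supercharges
\begin{equation}\label{Q}
Q_i=\sum_{j=0}^{p/2-1}T^jP_{j+1}a_i^+P_j,\qquad
[H_+,Q_i]=0,\qquad \{Q_i,Q_l\}=0.
\end{equation}
They are conserved because the $j$-th term raises both $N$ and $(K-p/2)^2$ by
$2j+1$. Next, $T$ commutes with $a_i^+$ and $P_j$, while $a_i^+$ changes
$|K-p/2|$ by one unit. Hence
$\{Q_i,Q_l\}=2\sum_jT^{2j+1}P_{j+2}B_{il}P_j$, which vanishes since $B_{il}$
commutes with $K$. The $Q_i$ are nonzero, as
$Q_ia_i^+|0\rangle=T^{p/2-1}B_{ii}|0\rangle$. At $n=1$ only the term
$j=p/2-1$ survives, and we recover the supercharge in (\ref{one}).

To find the remaining anticommutator, put $x=N+np/2$. From (\ref{tri}) we have
$[x,T]=2T$, $[T^\dagger,T]=4x$, $[T^\dagger,a_i^+]=2a_i^-$ and
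$[a_i^-,T]=2a_i^+$. The Casimir operator of this $sl(2)$,
\[
C=(x-1)^2-TT^\dagger=(x+1)^2-T^\dagger T,
\]
is an integral of motion, and
$(T^\dagger)^jT^j=\prod_{t=1}^j[(x+2t-1)^2-C]$. The same commutators give
\begin{align*}
C\,a_i^+&=a_i^+(C+2x-1)-2Ta_i^-,\\
C\,Ta_i^-&=2a_i^+\big((x-1)^2-C\big)+Ta_i^-(C-2x+3).
\end{align*}
So left multiplication by $C$ acts on the pair $(a_i^+,Ta_i^-)$ by a
$2\times2$ matrix with commuting entries. In terms of a formal variable $h$
with $h^2=C$, its eigenvalues are $(h\pm1)^2$ and its eigenvectors are
$a_i^+(x-1\pm h)-Ta_i^-$. Expanding $a_i^+$ in them, we get
\begin{equation}\label{TT}
(T^\dagger)^jT^ja_i^+=a_i^+U_j(x)-Ta_i^-V_j(x),
\end{equation}
where, with $G_j(h)=\prod_{t=1}^j[(x+2t)^2-(h+1)^2]$,
\[
V_j(x)=\frac{G_j(h)-G_j(-h)}{2h},\qquad
U_j(x)=\frac{G_j(h)+G_j(-h)}{2}+(x-1)V_j(x).
\]
These are even in $h$ and so are polynomials in $x$ and $C$. The automorphism
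$a_i^+\to a_i^-$, $a_i^-\to-a_i^+$ of (\ref{tri}) exchanges $T$ and
$T^\dagger$, reverses $x$ and preserves $C$. It turns (\ref{TT}) into
$T^j(T^\dagger)^ja_l^-=a_l^-U_j(-x)+T^\dagger a_l^+V_j(-x)$. Substituting the
two identities in $Q_l^\dagger Q_i$ and $Q_iQ_l^\dagger$, we arrive at
\begin{equation}\label{alg}
\begin{split}
\{Q_i,Q_l^\dagger\}=\sum_{j=0}^{p/2-1}\Big[\,
&P_ja_l^-P_{j+1}\big(a_i^+U_j(x)-Ta_i^-V_j(x)\big)P_j\\
+\,&P_{j+1}a_i^+P_j\big(a_l^-U_j(-x)+T^\dagger a_l^+V_j(-x)\big)P_{j+1}\Big].
\end{split}
\end{equation}
The operators multiplying $U_j$ and $V_j$ preserve $N$ and $|K-p/2|$, so they
are even integrals. Eqs.~(\ref{Q}) and (\ref{alg}) extend (\ref{one}) to every
$n$ and every even $p$. The supercharges of $H_-$ and their anticommutator
follow by exchanging $P_j$ and $P_{j+1}$ in each term, with the same proof.

For odd $n$ and even $p>n$ there is, in addition, an $su(n)$-invariant
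supercharge whose superalgebra factorizes completely. Put
\[
\Theta=\theta_1\cdots\theta_n,\qquad \Xi=\beta_1\cdots\beta_n,\qquad
{\cal Q}=(\Xi\Theta)^s\,\Xi,\qquad s=\tfrac12(p-n-1).
\]
The operators $\Theta$ and $\Xi$ commute with $su(n)$ and add a column of
height $n$ to $\lambda$. The first is nonzero only on $K=0$, and the second
only on $K=n$. Hence ${\cal Q}^2=0$. Moreover, ${\cal Q}$ raises $N$ by
$n(p-n)$ and lowers $K(p-K)$ by the same amount, so it commutes with $H_+$.
It satisfies
\begin{equation}\label{cap}
\{{\cal Q},{\cal Q}^\dagger\}
=(\Pi_0+\Pi_n)\prod_{l=1}^n\prod_{t=-s}^{s}({\cal H}_l+2t),
\end{equation}
where ${\cal H}_l=\lambda_l+n-l+(p-n)K/n$ on $V_\lambda$. In these two sectors
$\sum_l{\cal H}_l=H_++n(n-1)/2$. Thus each row of the diagram contributes a
polynomial of the type (\ref{one}).

Eq.~(\ref{cap}) follows from the usual norm computation for Kac modules of
$gl(n|1)$ \cite{kac}. Let $v_0$ be a highest vector of $V_\lambda$ with $K=0$,
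and let $v_l=\theta_l\cdots\theta_1v_0$. Each $v_l$ is annihilated by the
$N_{ij}$ with $i<j$, because $\theta_i^2=0$. Moving $\theta_l^\dagger$ to the
right then gives $\theta_l^\dagger v_{l-1}=0$, and (\ref{osp}) gives
$\|v_l\|^2=(\lambda_l+p+1-l)\|v_{l-1}\|^2$. The same argument applies to the
$\beta_l$ on $K=n$. Therefore
\[
\Theta^\dagger\Theta=\Pi_0\prod_l(\lambda_l+p+1-l),\qquad
\Xi^\dagger\Xi=\Pi_n\prod_l(\lambda_l+n+1-l).
\]
In ${\cal Q}^\dagger{\cal Q}$, the $s+1$ factors $\Xi$ produce the terms
$t=-s,\ldots,0$ of (\ref{cap}), and the $s$ factors $\Theta$ produce
$t=1,\ldots,s$. As ${\cal Q}$ preserves each ${\cal H}_l$, the same expression
gives ${\cal Q}{\cal Q}^\dagger$ on its image. The remaining diagrams with
$K=0$ have ${\cal H}_n=\lambda_n\in\{0,2,\ldots,2s\}$, and both sides of
(\ref{cap}) vanish on them.

At $p=2$ the supersymmetry survives unequal frequencies and even
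interactions. Let $A_{ij}=a_i^+a_j^-$ and
$\bar A_{ij}=2N_{ij}-A_{ij}=a_j^-a_i^+-2\delta_{ij}$. Parabosons of order two
obey the additional relation $\bar A_{ij}a_l^+=a_l^+A_{ij}$ \cite{gm,ok}. Since
$\beta_i\Pi_0=\theta_i\Pi_2=0$, Eq.~(\ref{osp}) gives
$\Pi_kA_{ij}\Pi_k=N_{ij}\Pi_k$ for $k=0,2$. So on the even subspace
$SA_{ij}S=\bar A_{ij}$, where $S=1-2\Pi_2$. For $q_l=Sa_l^+\Pi_1$ it follows
that $A_{ij}q_l=S\bar A_{ij}a_l^+\Pi_1=q_lA_{ij}$, and then
\[
\{q_i,q_l\}=0,\qquad
\{q_i,q_l^\dagger\}=\bar A_{il}+2\delta_{il}\Pi_1,\qquad
[\bar A_{ij},q_l]=2\delta_{jl}q_i,\qquad [\Pi_1,q_l]=-q_l.
\]
The $q_l$ and $q_l^\dagger$ thus generate $su(n|1)$, a weak supersymmetry in
the sense of ref.~\cite{smi}. It is a symmetry of every Hamiltonian built from
the $A_{ij}$, in particular of $\sum_i\omega_ia_i^+a_i^-$.

\subsection*{Witten index and exact pairing}

The right-hand sides of (\ref{alg}) and (\ref{cap}) contain integrals other
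than the Hamiltonian. Let us ask whether some supercharge, not necessarily in
${\cal A}$, can satisfy
\begin{equation}\label{exact}
Q^2=0,\qquad \{Q,Q^\dagger\}={\cal P}(H_\pm)
\end{equation}
with a nonzero polynomial ${\cal P}$. {\it For $n\geq2$ this is possible if and
only if the Hamiltonian is $H_-$, $n$ is odd and $p=n+1$.}

If (\ref{exact}) holds, the odd operator $Q+Q^\dagger$ is invertible on all
but finitely many levels. The index \cite{wit}
$I(\tau)={\rm Tr}\,Re^{-\tau H_\pm}$ is then a finite sum and stays bounded as
$\tau\to0^+$. Consider first $p>n-1$. Here ${\cal F}=W$, since the two spaces
have the same $u(n)$ content, and
\[
I(\tau)=(1-e^{-2\tau})^{-n(n+1)/2}
\sum_{k=0}^n(-1)^k\binom nk e^{-\tau\varepsilon_k^\pm}.
\]
By the Vandermonde determinant, a sum of $n+1$ exponentials either vanishes
identically or has a zero of order at most $n$ at $\tau=0$. Since
$n(n+1)/2>n$, boundedness forces the sum to vanish, and in particular the term
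$k=0$ must cancel. For $H_+$ this would require a term with $k=p+1>n$. For
$H_-$ the only candidate is $k=p-1$, and the cancellation
$1+(-1)^k\binom nk=0$ requires $k=n$ with $n$ odd.

Conversely, for odd $n$ and $p=n+1$ we have
$\varepsilon_k^-=n(n+1)-k(n-k)=\varepsilon_{n-k}^-$. Replacing each monomial in
$\theta$ by its Hodge dual maps the sector $k<n/2$ bijectively onto the sector
$n-k$. This map preserves the energy and reverses the parity. Extend it by
zero on $k>n/2$, and let ${\cal U}$ be the partial isometry in its polar
decomposition, taken level by level. Then
\[
Q={\cal U}\sqrt{H_-},\qquad Q^2=0,\qquad \{Q,Q^\dagger\}=H_-.
\]
The lowest energy is $(n+1)(3n+1)/4>0$, so this supersymmetry is linear and
spontaneously broken. The system with $p=2$ of refs.~\cite{hid,talk} is the
member $n=1$ of this series.

It remains to exclude the integer orders $p\leq n-1$. For odd $p$ there are no
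supercharges by (\ref{crit}), so let $p=2\rho$ and $q=e^{-\tau}$. We use two
classical identities for the Schur characters $s_\lambda(g)$, $g\in O(p)$
\cite{mac}. The first is Cauchy's formula
$\det(1-qg)^{-n}=\sum_\lambda q^{|\lambda|}\dim V_\lambda\,s_\lambda(g)$, where
$\lambda$ has at most $p$ rows. The second says that the Haar average of
$s_\lambda$ is $1$ if all rows are even, and $0$ otherwise. Let $\chi_k$ be
the character of the $k$-th exterior power of $\mathbb C^p$. By Pieri's rule,
the average of $s_\lambda\chi_k$ is $1$ if $\lambda$ has exactly $k$ odd rows,
and $0$ otherwise. Hence, omitting the factor $q^{np}$ in the case of $H_-$,
\[
I(\tau)=\int_{O(p)}\frac{dg}{\det(1-qg)^n}
\sum_{k=0}^p(-1)^kq^{\pm k(p-k)}\chi_k(g).
\]
Since $\chi_{p-k}(g)=\det g\,\chi_k(g)$, the sum vanishes for $\det g=-1$.

For $g\in SO(p)$ with rotation angles $\phi_a\in[-\pi,\pi]$,
$a=1,\ldots,\rho$, put $\sigma_a=2-2\cos\phi_a$. Weyl's measure is
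proportional to $\prod_{a<b}(\sigma_a-\sigma_b)^2\,d^\rho\phi$, and
\[
\sum_k(-z)^k\chi_k(g)=\det(1-zg)=\prod_a\big[(1-z)^2+z\sigma_a\big]
=\sum_{j=0}^\rho e_j(\sigma)\,z^j(1-z)^{p-2j},
\]
where the $e_j$ are the elementary symmetric polynomials. The replacement
$z^k\to q^{\pm k(p-k)}$ turns $z^j(1-z)^{p-2j}$ into a finite difference in
$k$ of order $p-2j$, which we call $c_j(\tau)$. The coefficient of $\tau^m$ in
$q^{\pm k(p-k)}$ is a polynomial of degree $2m$ in $k$. Therefore
\[
c_j(\tau)=O(\tau^{\rho-j}),\qquad
c_0(\tau)=\frac{p!}{\rho!}(\pm\tau)^\rho+O(\tau^{\rho+1}).
\]
After the substitution $\phi_a=\tau y_a$, the integral multiplying $c_j$
becomes, up to a positive normalization,
\[
\tau^{\rho+2j+2\rho(\rho-1)-2n\rho}\left[\int_{\mathbb R^\rho}
\frac{e_j(y_1^2,\ldots,y_\rho^2)\prod_{a<b}(y_a^2-y_b^2)^2}
{\prod_a(1+y_a^2)^n}\,d^\rho y+o(1)\right].
\]
Dominated convergence applies here because
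$4\phi_a^2/\pi^2\leq\sigma_a\leq\phi_a^2$ and the numerator has degree at most
$2p-2\leq2n-4$ in each $y_a$. So the $j$-th term of $I(\tau)$ is
$O(\tau^{\,j-p(n-\rho)})$, and the term $j=0$ has a nonzero leading
coefficient. The index diverges as $\tau^{-p(n-p/2)}$, which excludes
(\ref{exact}) and completes the proof.

To conclude, the hidden supersymmetry of a paraboson of even order persists
for any number of modes. From three modes on it also appears at fractional
orders, while the pairing of almost all states survives only in the series
$p=n+1$ with odd $n$. We have not determined whether, for $n\geq3$, a
supercharge obeying (\ref{exact}) can be chosen polynomial in the paraboson
operators. Unequal frequencies at $p>2$ also remain open. Finally, since RDHA
underlies the linear differential equations for anyons \cite{talk}, it would
be interesting to find the role of the multimode supercharges in relativistic
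wave equations with several internal oscillators.

\end{document}
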